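# Nekhoroshev stability for local perturbations of the Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the actions of the periodic Benjamin–Ono equation are stable for exponentially long times under perturbations $\varepsilon\partial_xf(x,u)$, which lose a derivative. The data may be large. They lie near finite-gap tori in the energy space and satisfy no non-resonance condition. The result is unconditional when $f$ is a polynomial of degree at most three in $u$. For arbitrary analytic $f$, it holds as long as an $H^s$ norm with $s>2/3$ stays bounded. The dependence on the number of gaps is explicit, which gives super-polynomial stability of every infinite-dimensional torus with actions $O(e^{-n^b})$, $b>1$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\partial=\partial_x$ and $D=-i\partial$. Write $\langle g\rangle$ for the mean of $g$, $\partial^{-1}g$ for the mean-zero primitive of $g-\langle g\rangle$, and $H^s_0$ for the real mean-zero Sobolev space. We study

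$$u_t=\partial\big(|D|u-u^2+\varepsilon f(x,u)\big),\qquad \langle u\rangle=0,\tag{1}$$

where $f$ is real analytic on $\mathbb T\times\mathbb R$. The Hamiltonian is $\mathcal H=H_{BO}+\varepsilon P$, with

$$H_{BO}=\langle \tfrac12u|D|u-\tfrac13u^3\rangle,\qquad P=\langle F(x,u)\rangle,\qquad F(x,u)=\int_0^uf(x,y)\,dy.$$

We use the following theorem of Gérard, Kappeler and Topalov ([GK], [GKT, Theorem 1.1]).

**Birkhoff coordinates.** There is a map $\Phi:u\mapsto(\xi_n)_{n\ge1}$ which, for every $s\ge1/2$, is a real-analytic diffeomorphism from $H^s_0$ onto $\mathfrak h^s=\{\xi:\sum n^{2s+1}|\xi_n|^2<\infty\}$. It is symplectic: the one-forms $\frac12\langle u\,\partial^{-1}du\rangle$ and $\sum\operatorname{Im}(\bar\xi_n\,d\xi_n)$ have the same exterior derivative. The actions $\gamma_n=|\xi_n|^2$ are the spectral gaps of the Lax operator and are invariant under translations of $u$. With $I_n=\sum_{k\ge n}\gamma_k$, the Hamiltonian and the unperturbed flow are

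$$H_{BO}=\sum_{n\ge1}\big((2n-1)I_n-I_n^2\big),\qquad \xi_n(t)=e^{it\omega_n}\xi_n(0),\quad \omega_n=n^2-2\sum_{l\le n}I_l.\tag{2}$$

### Previous results

Bambusi and Gérard [BG] proved that, near $N$-gap tori of any size, the actions move by $O(\varepsilon^{1/(2N+2)})$ over times $\exp(c\varepsilon^{-1/(2N+2)})$. Their perturbing vector field must map the energy space $H_0^{1/2}$ analytically into itself, which they call a strong limitation. It excludes (1) whenever $f$ depends on $u$.

For perturbations that lose a derivative, the closest results I know are the following.

- Bernier and Grébert [BeG] obtain arbitrary polynomial times for generic small smooth solutions of generalized KdV and Benjamin–Ono equations.
- Kappeler and Montalto [KM] obtain time $\varepsilon^{-2}$ near large finite-gap tori of KdV, under Diophantine and Melnikov conditions.
- Huang [H1] treats finite-gap tori of KdV without non-resonance conditions, for times of order $\varepsilon^{-1}$. Assuming bounds on higher Sobolev norms, he reaches polynomially longer times.
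- KAM theory gives special invariant tori for equations of type (1), of finite dimension [LY] and of infinite dimension [H2].

### New results

Our smallness hypothesis involves an integer $N\ge1$ and a parameter $\sigma$:

$$0<\sigma\le cN^{-3},\qquad |\varepsilon|\le\sigma^{2N+2},\qquad \sum_{n>N}n^2\gamma_n(u_0)\le\sigma^{N+1}.\tag{3}$$

**Theorem 1.** Let $f=\sum_{j=0}^3f_j(x)u^j$ with $f_j$ real analytic. Fix numbers $\bar\gamma_n\ge0$ with $\sum n^2\bar\gamma_n<\infty$. There are $c,C>0$, depending only on $f$ and $(\bar\gamma_n)$, with the following property. Suppose that $u_0\in H^{1/2}_0$, that (3) holds, and that $\gamma_n(u_0)\le\bar\gamma_n$ for $n\le N$. Then the solution of (1) exists in $H_0^{1/2}$ for $|t|\le\exp\big(c/(N\sigma)\big)$, and for these times

$$\sum_{n\ge1}n^2\,|\gamma_n(u(t))-\gamma_n(u_0)|\le CN^3\sigma.\tag{4}$$

The solution is unique in the class $Y$ of Section 2, and it is smooth if $u_0$ is. The theorem covers the extended Benjamin–Ono equation ($f=\pm u^3$), as well as variable transport speeds and variable nonlinear coefficients.

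**Corollary 2.** Let $f$ be as in Theorem 1 and let $M>0$.

(a) *Finite-gap tori.* Fix $N$ and $0<a\le\frac12$. For small $\varepsilon\neq0$, suppose that $\gamma_n(u_0)\le M$ for $n\le N$ and $\sum_{n>N}n^2\gamma_n(u_0)\le|\varepsilon|^a$. Then the left side of (4) is at most $C|\varepsilon|^{a/(N+1)}$ for $|t|\le\exp(c|\varepsilon|^{-a/(N+1)})$, where $c,C$ depend on $f,M,N$.

(b) *Infinite-dimensional tori.* Fix $b>1$ and put $K_\varepsilon=\exp\big(\frac13(\log\frac1{|\varepsilon|})^{1-1/b}\big)$. For small $\varepsilon\ne0$, suppose that $\gamma_n(u_0)\le Me^{-n^b}$ for all $n$. Then the left side of (4) is at most $1/K_\varepsilon$ for $|t|\le e^{K_\varepsilon}$. This time exceeds every power of $1/|\varepsilon|$.

For $a=1/2$, the exponents in (a) are those of [BG]. The tail hypothesis in [BG] is stated as $O(\varepsilon^{1/(2N+2)})$. The proof there uses this bound divided by a Dirichlet denominator $q\lesssim\varepsilon^{-N/(2N+2)}$, which uniformly in the torus amounts to $O(\varepsilon^{1/2})$.

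**Theorem 3.** Let $f$ be any real-analytic function on $\mathbb T\times\mathbb R$, and let $s'>2/3$ and $M>0$. There are $c,C>0$, depending only on $f,s',M$, with the following property. Assume (3). Let $u$ be a smooth solution on $[0,t_1]$, where $t_1\le\exp(c/(N\sigma))$, with $\|u(t)\|_{H^{s'}}\le M$. Then (4) holds on $[0,t_1]$.

Theorem 3 is conditional, and I do not know whether its Sobolev bound can be removed. Remark 6 shows that degree three and the exponent $2/3$ are the limits of the method.

### Method

We do not put the Hamiltonian in normal form. Section 2 shows that the flow of (1) is analytic in a frame moving at a solution-dependent speed, although the vector field is unbounded. The proof combines a gauge transform in the spirit of Tao [T] with a partial normal form of the equation, an idea used on the line by Ifrim and Tataru [IT]. For pure powers, local well-posedness on $\mathbb T$ was known in $H^{1/2}$ for the cubic flux [GLM] and in $H^{3/4}$ for higher powers [KS].

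Section 3 builds an adiabatic invariant from the flow alone. It uses the finite-difference averaging of Gelfreich and Vieiro [GV], which we apply to the action integral. The resulting formula needs neither a bounded vector field nor a nondegenerate symplectic form. Section 4 concludes by Lochak's convexity argument [Lo], as in [BG].

We treat positive times. The argument for negative times is identical.

## 2. The flow is analytic in a moving frame

We treat two cases together:

- **(C)** $f$ is as in Theorem 1, and $s=1/2$;
- **(G)** $f$ is any real-analytic function, and $s=2/3$.

Put $u(t,x)=v(t,x+\alpha(t))$ and $p(x,v)=-v^2+\varepsilon f(x-\alpha,v)$. Primes denote derivatives in $v$, and we usually suppress the argument $x$. With $L=\partial_t-\partial|D|$, we solve (1) in the form

$$Lv=\partial\mathcal N,\quad \dot\alpha=\beta,\qquad\text{where}\quad \beta=\langle p'(v)\rangle,\quad \mathcal N=p(v)-\beta v.\tag{5}$$

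Fix a real even $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For dyadic $\mu\ge1$, put $g_{\le\mu}=\psi(D/\mu)g$ and $g_\mu=g_{\le\mu}-g_{\le\mu/2}$. Let $g_\pm$ be the positive and negative frequency parts of $g$. These projections are bounded on $L^q$ for $1<q<\infty$.

For $0<\tau\le1$, let $\|\cdot\|_q$ be the norm of $L^q([0,\tau]\times\mathbb T)$. Let $Y\subset C([0,\tau];H^s)$ be the space of complex mean-zero functions with finite norm

$$\|v\|_Y^2=\sum_\mu\mu^{2s}\big(\|v_\mu\|_{L^\infty_tL^2_x}^2+\|v_\mu\|_4^2\big).$$

This norm is unchanged by real time-dependent translations.

**Proposition 4.** Let $\mathcal C\subset H^s_0$ be compact. There are $\tau,r>0$ and a bounded holomorphic map

$$(v_0,\alpha_0,\varepsilon)\mapsto(v,\alpha-\alpha_0)\in Y\times C([0,\tau]),$$

defined for $|\varepsilon|<1$ and $(v_0,\alpha_0)$ in the complex $r$-neighbourhood of $\mathcal C\times\mathbb R$, with the following properties. For real arguments, $(v,\alpha)$ is the unique real solution of (5) in this space with data $(v_0,\alpha_0)$. The corresponding $u$ conserves $\mathcal H$, and it is smooth if $v_0$ is.

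### 2.1 Preliminary bounds

Fix $M$. Let $|\varepsilon|<1$, and let $(v,\alpha)\in Y\times C([0,\tau])$ lie within a small distance $r_M$ of a real pair whose first component has norm at most $M$. Implicit constants depend only on $f$ and $M$.

We do not assume that $(v,\alpha)$ solves (5). *The time derivative of an expression in $(v,\alpha)$ is defined by applying the chain rule and substituting (5).*

In case (C), we use $H^{1/2}\subset L^q$ for $q<\infty$. In case (G), $H^s$ is an algebra contained in $L^\infty$. We evaluate $p$ only at convex combinations of translates of $v$ and of its smooth truncations. For small $r_M$, these stay in the domain of holomorphy of $p$. At such arguments, uniformly in $t$:

- $p,p',p''$ and their explicit $x$-derivatives are bounded in every $L^q_x$, $q<\infty$;
- $p''',p''''$ and their explicit $x$-derivatives are bounded in $L^\infty_x$;
- $p''$ and $p''_x$ are bounded in $H^{1/2}$;
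- $p'''$ is a bounded multiplier on $H^{2s-2}$.

The last property holds in case (C) because $p'''$ is a smooth function of $x$. In case (G) it holds because $H^{2/3}$ acts on its dual.

Define

$$e_\mu=\tau^{1/4}\mu^{-3/4}+\sum_{\mu'}\min(1,\mu'/\mu)\|v_{\mu'}\|_4,\qquad \eta^2=\sum_\mu\mu^{2s}e_\mu^2 .$$

Comparable frequencies have comparable $e_\mu$. Schur's test and the Cauchy–Schwarz inequality give

$$\tau^{1/4}\le\eta\lesssim\tau^{1/4}+\Big(\sum_\mu\mu^{2s}\|v_\mu\|_4^2\Big)^{1/2}\lesssim1,\qquad \sum_\mu(\mu e_\mu^2+\mu^{1/4}e_\mu)\lesssim\eta .\tag{6}$$

By the definition of $e_\mu$ and Hölder's inequality,

$$\|v(\cdot-y)-v\|_4+\|\mathcal N(\cdot-y)-\mathcal N\|_2\lesssim(1+\mu|y|)e_\mu .\tag{7}$$

Integrating (7) against the kernels of the projections gives

$$\|v-v_{\le\mu}\|_4+\mu^{-1}\|\partial v_{\le\mu}\|_4+\|\mathcal N-\mathcal N_{\le\mu}\|_2+\|\mathcal N_\mu\|_2\lesssim e_\mu.\tag{8}$$

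### 2.2 The equation for one dyadic block

Fix a dyadic $\lambda\ge64$ and put $\Pi v=(v_\lambda)_+$. Let $\tilde\Pi$ be a smooth frequency cutoff at scale $\lambda$, equal to $1$ on $[\lambda/4,4\lambda]$ and supported in $[\lambda/8,8\lambda]$. Put $\mathcal S=\partial_t+i\partial^2$. Then $\mathcal S=L$ on positive frequencies and $\mathcal S=L+2i\partial^2$ on negative frequencies.

**Lemma 5.** There are expressions $B,Q,E$, local in time and holomorphic in $(v,\alpha,\varepsilon)$, such that

$$\mathcal S\big[e^B(\Pi v-Q)\big]=e^BE,\tag{9}$$

$$\|B\|_\infty\lesssim1,\qquad \|Q\|_{L^\infty_tL^4_x}\lesssim\lambda^{-3/4},\qquad\|E\|_{4/3}\lesssim\eta e_\lambda.$$

The first two bounds use only the $H^s$ norm of $v(t)$. The expressions are covariant under $(v,\alpha)\mapsto(v(\cdot+y),\alpha-y)$.

*Proof.* Put

$$w=v_{\le\lambda/64},\qquad h=v-w,\qquad a=p'(w),\qquad a_0=a-\langle a\rangle,\qquad b=p''(w).$$

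Call an expression *negligible* if it equals $\mathcal SQ+E$ with

$$\|E\|_{4/3}+\|\partial Q\|_2\lesssim\eta e_\lambda,\qquad\|Q\|_{L_t^\infty L_x^4}\lesssim\lambda^{-3/4}.$$

By (6), terms that are $O(e_\lambda)$ in $L^2$, or $O(\lambda e_\lambda^3)$ in $L^{4/3}$, are negligible.

**Step 1: two model terms.** Let $\tilde w$ be any translate of $w$, and let $Z$ be any translate of $\Pi v$ or $\tilde\Pi v$. We claim that, uniformly in the translations,

$$b\,Z\,\partial\tilde w_\pm\quad\text{and}\quad b\,\Pi\partial(h^2)\quad\text{are negligible.}\tag{10}$$

For any $X$ with positive frequencies,

$$\mathcal S(AX)-(LA)X-A\,LX=\begin{cases}2i\,\partial A\,\partial X&\text{if }A=A_+,\\ 2i\,\partial(X\partial A)&\text{if }A=A_-.\end{cases}\tag{11}$$

Take $A=(\tilde w_\mu)_\pm$, which vanishes unless $\mu\le\lambda/32$. By (11), $Z\partial A=\mathcal SQ^\mu+E^\mu$, where

$$2iQ^\mu=A\,\partial^{-1}Z,\qquad -2iE^\mu=(LA)\partial^{-1}Z+A\,\partial^{-1}LZ\qquad\text{for the sign }+,$$

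$$2iQ^\mu=\partial^{-1}(AZ),\qquad -2iE^\mu=\partial^{-1}\big((LA)Z+A\,LZ\big)\qquad\text{for the sign }-.$$

Here $\partial^{-1}$ always acts at frequencies comparable to $\lambda$. By (8), $\|A\|_4+\mu^{-1}\|LA\|_2\lesssim e_\mu$ and $\|Z\|_4+\lambda^{-1}\|LZ\|_2\lesssim e_\lambda$. Also, $A$ and $Z$ are bounded in $L^\infty_tL^8_x$. Hence

$$\|E^\mu\|_{4/3}+\lambda\|Q^\mu\|_2+\|\partial Q^\mu\|_2\lesssim e_\mu e_\lambda,\qquad \|Q^\mu\|_{L_t^\infty L_x^4}\lesssim\lambda^{-1}.\tag{12}$$

Next, $\Pi\partial(h^2)=\Pi\partial(h_+^2+2h_+h_-)$, and $Lh=\partial\mathfrak n$ with $\mathfrak n=\mathcal N-\mathcal N_{\le\lambda/64}$. Apply (11) to the pairs $(\partial^{-1}h_+,\partial^{-1}h_+)$ and $(\partial^{-1}h_-,h_+)$. This gives $\Pi\partial(h^2)=\mathcal SQ^\lambda+E^\lambda$, where

$$2iQ^\lambda=\Pi\big[\partial\big((\partial^{-1}h_+)^2\big)+2h_+\partial^{-1}h_-\big],\qquad E^\lambda=i\Pi\big[\partial(\mathfrak n_+\partial^{-1}h)+h_+\mathfrak n_--h_-\mathfrak n_+\big].$$

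Since $h$ has frequencies $|n|\gtrsim\lambda$, these terms satisfy (12) with $\mu=\lambda$.

It remains to multiply by $b$. Put $b^\mu=p''(w_{\le\mu})$, so that $b^\lambda=b$. By (5) and (8),

$$\|\partial_tw_{\le\mu}\|_4\lesssim\mu^2e_\mu+\mu\|\mathcal N\|_4\lesssim\mu^2e_\mu.$$

The chain rule and Bernstein's inequality then give

$$\|b^\mu\|_\infty+\mu^{-1}\|\partial b^\mu\|_\infty\lesssim\mu^{1/4},\qquad \|b-b^\mu\|_4+\mu^{-1}\|\partial b^\mu\|_4+\mu^{-2}\|\mathcal Sb^\mu\|_4\lesssim e_\mu .$$

(The term $p''''(\partial w_{\le\mu})^2$ occurs only in case (G), where $\|\partial w_{\le\mu}\|_\infty\lesssim\mu$.) Now write

$$b^\mu(\mathcal SQ^\mu+E^\mu)=\mathcal S(b^\mu Q^\mu)+b^\mu E^\mu-(\mathcal Sb^\mu)Q^\mu-2i\,\partial b^\mu\,\partial Q^\mu .$$

The last three terms, and the remainder $(b-b^\mu)Z\partial A$, are $O\big((\mu^{1/4}e_\mu+\mu e_\mu^2)e_\lambda\big)$ in $L^{4/3}$. Moreover,

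$$\|\partial(b^\mu Q^\mu)\|_2\lesssim\mu^{1/4}e_\mu e_\lambda,\qquad \|b^\mu Q^\mu\|_{L^\infty_tL^4_x}\lesssim\mu^{1/4}\lambda^{-1}.$$

Summing over $\mu\le\lambda$ with (6) proves (10).

**Step 2: $\mathcal S\Pi v-a_0\partial\Pi v$ is negligible.** By (5), $\mathcal S\Pi v=\Pi\partial[p(v)]-\beta\partial\Pi v$. Write

$$\Pi\partial[p(v)](x)=\int_{\mathbb R}k(y)\,p(x-y,v(x-y))\,dy,$$

where $k(y)=\lambda^2k_0(\lambda y)$ and $k_0$ is a Schwartz function with integral zero.

We may replace $p(x-y,\cdot)$ by $p(x,\cdot)$ at a cost $O(e_\lambda)$ in $L^2$. To see this, replace $v(x-y)$ by $v(x)$ in the difference of these two functions. By (7), this changes the difference by $O(|y|(1+\lambda|y|)e_\lambda)$ in $L^2$. What remains after integration is $\Pi\partial$ applied to the smooth function $p(\cdot,c)$, evaluated at $c=v(x)$. That is $O(\tau^{1/2}\lambda^{-1})$ in $L^2$.

Now expand $p(x,v(x-y))$ to second order about $w(x)$. Since $\|v(\cdot-y)-w\|_4\lesssim(1+\lambda|y|)e_\lambda$ and $p'''$ is bounded, the remainder contributes $O(\lambda e_\lambda^3)$ in $L^{4/3}$. The Taylor polynomial contributes

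$$a\,\partial\Pi v+\tfrac12b\,\big(\Pi\partial(v^2)-2w\,\Pi\partial v\big)=a\,\partial\Pi v+\tfrac12b\,\Pi\partial(h^2)+b\,[\Pi\partial,w]\tilde\Pi v,$$

where the equality follows from the frequency supports. The commutator is

$$[\Pi\partial,w]\tilde\Pi v=-\int_{\mathbb R}\int_0^1yk(y)\,\partial w(x-\theta y)\,\tilde\Pi v(x-y)\,d\theta\,dy,$$

and $\|yk\|_{L^1}\lesssim1$. So both terms containing $b$ are negligible by (10). Finally,

$$|\beta-\langle a\rangle|=\Big|\int_0^1\langle h\,p''(w+\theta h)\rangle\,d\theta\Big|\lesssim\|h\|_{H^{-1/2}}\lesssim\lambda^{-1}.$$

Hence $(\beta-\langle a\rangle)\partial\Pi v$ is negligible too.

**Step 3: the gauge.** Put $B=\frac i2\partial^{-1}a$, which is bounded. Then

$$e^{-B}\mathcal Se^B=\mathcal S-a_0\partial+V,\qquad V=\tfrac i2\partial^{-1}\mathcal Sa+i(\partial B)^2.$$

We claim that

$$V=-b\,\partial w_-+V_0,\qquad\|V_0\|_2\lesssim\eta.\tag{13}$$

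Since $(|D|+i\partial)w=2i\partial w_-$, the chain rule gives

$$\mathcal Sa=2i\,\partial(b\,\partial w_-)+\Big[-\beta p'_x(w)+i\partial\big(p'_x(w)\big)-p''_x(w)|D|w+b\,\partial\mathcal N_{\le\lambda/64}\Big]-p'''(w)\,\partial w\,|D|w .$$

Multiplication maps $H^{1/2}\times H^{-1/2}$ to $H^{-1}$, and $\|\partial\mathcal N\|_{L^2_tH^{-1/2}}\lesssim\eta$ by (8). So the bracket is $O(\eta)$ in $L^2_tH^{-1}$.

For the last term we use the cancellation

$$\partial w\,|D|w=-i\big((\partial w_+)^2-(\partial w_-)^2\big).$$

The square $(\partial w_\pm)^2$ is the sum over $\mu$ of $\partial(w_\mu)_\pm\,\partial(w_{\le\mu}+w_{\le\mu/2})_\pm$. The two factors have frequencies of the same sign, so their product has frequencies comparable to $\mu$. Its $L^2$ norm is $O(\mu^2e_\mu^2)$. Therefore

$$\|(\partial w_\pm)^2\|_{L^2_tH^{2s-2}}\lesssim\sum_\mu\mu^{2s}e_\mu^2=\eta^2.$$

Multiplication by $p'''(w)$ preserves $H^{2s-2}\subset H^{-1}$. Since $\langle b\,\partial w_-\rangle$ and $(\partial B)^2$ are $O(\tau^{1/2})$ in $L^2$, (13) follows.

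By (10) and (13), $V\Pi v$ is negligible. Together with Step 2, this gives

$$(\mathcal S-a_0\partial+V)\Pi v=\mathcal SQ+E_0$$

with the bounds in the definition of negligible. Thus (9) holds with $E=E_0+a_0\partial Q-VQ$.

It remains to bound the two new terms. We have $\|Q\|_4\lesssim\tau^{1/4}\lambda^{-3/4}\le e_\lambda$. Also, $Q$ is a sum of averages of the terms $b^\mu Q^\mu$ from Step 1, so (12) and (6) give $\lambda\|Q\|_2\lesssim\eta e_\lambda$. Since $\|b\,\partial w_-\|_4\lesssim\lambda$,

$$\|a_0\partial Q-VQ\|_{4/3}\lesssim\|\partial Q\|_2+\lambda\|Q\|_2+\|V_0\|_2\|Q\|_4\lesssim\eta e_\lambda.$$

Holomorphy and covariance are visible in the formulas. ∎

The same lemma holds for negative frequencies, with $i$ replaced by $-i$.

If $(v,\alpha)$ does solve (5), then $v\in C_tH^{1/2}\cap C^1_tH^{-3/2}$, and the formal time derivative in (9) is the true one. Indeed, $B$ and $Q$ involve only finitely many Fourier modes of $v$, apart from $\Pi(h_+\partial^{-1}h_-)$. That bilinear expression is bounded on $H^{1/2}\times H^{-3/2}$ and on $H^{-3/2}\times H^{1/2}$.

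### 2.3 Proof of Proposition 4

Let $U(t)=e^{-it\partial^2}$. Zygmund's $L^4$ estimate [Z], its dual, and the Christ–Kiselev lemma [CK] give

$$\Big\|U(t)g+\int_0^tU(t-t')E\,dt'\Big\|_{C_tL^2_x\cap L^4_{t,x}}\lesssim\|g\|_{L^2}+\|E\|_{4/3}.\tag{14}$$

Let $v^*\in H^s_0$ be a trigonometric polynomial within distance $1$ of $\mathcal C$, and let $\alpha^*\in\mathbb R$. There is $M$, depending only on $\mathcal C$, such that $\|v^*\|_Y\le M$ once $\tau$ is small in terms of $v^*$. Take unknowns $(v,\alpha)$ within $r_1$ of $(v^*,\alpha^*)$, and data $(v_0,\alpha_0)$ within $r_2$ of it. Let $\lambda_0\ge64$ be dyadic and larger than the degree of $v^*$.

Define a map $\Gamma$ whose second component is $\alpha_0+\int_0^t\beta$ and whose first component is

$$\Big[e^{t\partial|D|}v_0+\int_0^te^{(t-t')\partial|D|}\partial\mathcal N\,dt'\Big]_{\le\lambda_0}+\sum_{\lambda>\lambda_0}\tilde\Pi\Big[Q+e^{-B}\Big(U(t)g+\int_0^tU(t-t')e^BE\,dt'\Big)\Big],$$

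plus the corresponding sum for negative frequencies. Here $g$ is $e^B(\Pi v-Q)$ evaluated at $(v_0,\alpha_0)$. By (9), any solution of (5) in the ball is a fixed point of $\Gamma$.

On the ball, (6) gives $\eta\lesssim r_1+C(v^*)\tau^{1/4}$. Also $\sum_{\lambda>\lambda_0}\lambda^{2s-3/2}\lesssim\lambda_0^{-1/6}$. Lemma 5 and (14) therefore give

$$\|\Gamma(v,\alpha)-(v^*,\alpha^*)\|\le C_M\big(r_2+r_1^2+\lambda_0^{-1/12}\big)+C(v^*,\lambda_0)\tau^{1/4}.$$

Choose $r_1$ and then $r_2\ll r_1$, depending only on $M$ and $f$. Then choose $\lambda_0$, and finally $\tau$, so that the right side is at most $r_1/4$.

The map $\Gamma$ is holomorphic, being a pointwise limit of uniformly bounded holomorphic maps. By Cauchy's estimate it is a contraction on the closed ball of radius $r_1/2$. Its fixed point is a uniform limit of Picard iterates, so it is holomorphic in $(v_0,\alpha_0,\varepsilon)$.

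*Uniqueness.* The same estimates hold on every $[0,\tau']\subset[0,\tau]$. For a solution of (5), the distance to $(v^*,\alpha^*)$ on $[0,\tau']$ is continuous in $\tau'$. It starts below $r_1/4$ and cannot take values in $(r_1/4,r_1)$. So the solution equals the fixed point for as long as it exists in $[0,\tau]$.

*Existence.* Let the data be real and smooth. The curve $y\mapsto(v_0(\cdot+y),\alpha_0-y)$ is smooth in $H^s\times\mathbb R$. By covariance, its fixed point for small $y$ is $(v(\cdot+y),\alpha-y)$. Analytic dependence on the data then gives $\partial^kv\in Y$ for all $k$.

The classical energy method [Ka] gives a smooth local solution of (1), which continues as long as its $H^2$ norm is bounded. In the moving frame it equals the fixed point, so it exists on all of $[0,\tau]$. By density, for all real data the fixed point is real, solves (5), and conserves $\mathcal H$.

Finally, $r_2$ does not depend on $v^*$, and all bounds are uniform in $\alpha^*$. So finitely many choices of $v^*$ cover $\mathcal C$. The resulting maps agree on overlaps, by real uniqueness and the identity theorem. ∎

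**Remark 6 (sharpness).** For $f=u^4$, Proposition 4 fails in $H^s$ when $\frac12\le s<\frac23$. The term of order $\varepsilon v_0^4$ in the solution is the Duhamel integral of $\partial(v^4)-4\langle v^3\rangle\partial v$, with $v=e^{t\partial|D|}v_0$. Evaluate the associated four-linear map on exponentials with frequencies

$$K,\quad K,\quad -(2K+1),\quad n=(K+1)^2.$$

No three of these sum to zero, and their total is $n-1$. They are resonant, since $2K^2-(2K+1)^2+n^2=(n-1)^2$. So the four-linear map has norm $\gtrsim tnK^{-3s}\ge tK^{2-3s}$, which is unbounded in $K$.

## 3. An adiabatic invariant

Complexify the Birkhoff coordinates of $v$. A point is now $z=(\xi,\tilde\xi,\alpha)\in\mathfrak h^s\times\mathfrak h^s\times\mathbb C$, with the maximum norm, and $\gamma_n=\xi_n\tilde\xi_n$. The point is real if $\tilde\xi=\bar\xi$ and $\alpha\in\mathbb R$.

Fix a compact set $\mathcal K\subset\mathfrak h^s$ invariant under all rotations $(\xi_n)\mapsto(e^{i\theta_n}\xi_n)$. Let $\mathcal D_r$ be the complex $r$-neighbourhood of the real points with $\xi\in\mathcal K$. In this section, constants depend only on $f$ and $\mathcal K$.

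The maps $\Phi^{\pm1}$ extend holomorphically to uniform neighbourhoods of compact real sets. The compact set $\Phi^{-1}(\mathcal K)$ is invariant under the unperturbed flow. So Proposition 4 and Cauchy's estimate give $r,\tau>0$ such that the flow $\varphi_\varepsilon^t$ of (5), in these coordinates, is holomorphic for $z\in\mathcal D_r$ and $|\varepsilon|<r$, with

$$\|\varphi^t_\varepsilon(z)-\varphi_0^t(z)\|\le C|\varepsilon|\qquad(0\le t\le\tau).\tag{15}$$

The map $\varphi_0^t$ fixes $\alpha$ and is given by the analytic continuation of (2). We take $2\pi/\tau$ to be an integer, and define the flow for longer times by composition.

Let $q\ge1$ be an integer and put $T=2\pi q$. Let $(I_n^*)$ be a finitely supported sequence in $q^{-1}\mathbb Z$. Define

$$G=\sum_n(I_n-I_n^*)^2,\qquad \Lambda=\sum_n|I_n-I_n^*|,\qquad \Psi=\varphi_\varepsilon^T .$$

Since $|\Lambda(z)-\Lambda(z')|\le\sum n|\gamma_n(z)-\gamma_n(z')|$, the function $\Lambda$ is uniformly Lipschitz on $\mathcal D_r$.

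**Proposition 7.** After decreasing $r$, there are $c_0,C_0>0$, independent of $q$ and $I^*$, with the following property. Let $m\ge1$ be an integer and $\rho>0$, with $(m+1)T\rho\le c_0$. Let $\varepsilon$ be real with $|\varepsilon|\le\rho^2$. On

$$\mathcal V=\{z\in\mathcal D_{r/4}\text{ real}:\ \Lambda(z)\le\rho\}$$

there is a real function $J$ such that

$$|J-G|\le C_0(|\varepsilon|+4^{-m}),\tag{16}$$

$$|J(\Psi z)-J(z)|\le C_0\,4^{-m}/\rho\qquad\text{whenever }z,\Psi z\in\mathcal V.\tag{17}$$

*Proof.* **Step 1: a complex deformation of $\Psi$ to the identity.** Put $\nu_n=-2\sum_{l\le n}(I_l-I_l^*)$, so that $\nu_n=-\partial G/\partial\gamma_n$ and $|\nu_n|\le2\Lambda$. For $t\in\mathbb C$, define

$$R^tz=(e^{it\nu_n}\xi_n,\ e^{-it\nu_n}\tilde\xi_n,\ \alpha).$$

The differences $\omega_n-\nu_n$ are constants in $q^{-1}\mathbb Z$. So $\varphi_0^t$ is $R^t$ composed with an isometric rotation that preserves $\mathcal K$, and $\varphi_0^T=R^T$. For complex $|\zeta|\le8$ and $|\varepsilon|\le2\rho^2$, set

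$$\Psi_\zeta=R^{(\zeta-1)T}\circ\varphi^T_{\zeta\varepsilon}.$$

Then $\Psi_0=\mathrm{id}$ and $\Psi_1=\Psi$.

Let $\mathcal U=\{z\in\mathcal D_{r/2}:\Lambda<2\rho\}$. Follow up to $m+1$ iterates of $\Psi_\zeta$ from a point of $\mathcal U$, in steps of length $\tau$. As long as the orbit stays in $\mathcal D_r\cap\{\Lambda<3\rho\}$, the following bounds hold.

- The errors (15) add up to at most $C(m+1)T\rho^2\le Cc_0\rho$.
- The maps $\varphi_0^t$ and $R^t$ preserve $\alpha$ and the actions. So $\alpha$ and $\Lambda$ change by at most $Cc_0\rho$.
- The maps $R^t$ move the point by at most $C(m+1)T\rho\le Cc_0$ in total. So its distance to the real points over $\mathcal K$ increases by at most $Cc_0$.

For small $c_0$, induction on the steps shows that orbits starting in $\mathcal U$ stay in $\mathcal D_r$, and orbits starting in $\mathcal V$ stay in $\mathcal U$. Thus, for $z\in\mathcal V$, the points

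$$z_j=\Psi_\zeta^j(z),\qquad0\le j\le m,$$

lie in $\mathcal U$, are holomorphic in $(\zeta,\varepsilon)$, and satisfy $\|z_j-z\|\le C$. By Cauchy's estimate, $\|\partial_\varepsilon z_j\|\le C\rho^{-2}$ for $|\varepsilon|\le\rho^2$.

**Step 2: a discrete chain rule.** Let $\Delta$ be the forward difference in $j$. Following [GV], put

$$\ell[a_j]=\sum_{k=1}^m\frac{(-1)^{k-1}}k(\Delta^ka)_0 .$$

Then $\|\ell[a_j]\|\le2^{m+1}\max_j\|a_j\|$. If $a_j$ is a polynomial in $j$ of degree at most $m$, Newton's interpolation formula shows that $\ell[a_j]$ is its derivative at $j=0$.

Call a Banach-valued sequence $(a_j(\zeta))_{0\le j\le m}$, holomorphic for $|\zeta|\le8$, *slow* if $a_0$ is independent of $\zeta$ and the coefficient of $\zeta^k$ in $a_j$ is a polynomial in $j$ of degree at most $k$. By Taylor expansion, holomorphic functions of slow sequences are slow.

The sequence $z_j$ is slow. Indeed, $z_{j+1}-z_j$ is $\zeta$ times a holomorphic function of $(\zeta,z_j)$. By induction on $k$, its $\zeta^k$ coefficient has degree at most $k-1$ in $j$, and summing in $j$ raises the degree by one. Differentiating the coefficients shows that $(z_j,\partial_\varepsilon z_j)$ is slow too.

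Let $a_j$ be slow, and let $\mathcal F$ be holomorphic near its values. We claim that, at $\zeta=1$,

$$\big\|\ell[\mathcal F(a_j)]-d\mathcal F(a_0)\,\ell[a_j]\big\|\le4^{-m}\sup_{j,\,|\zeta|\le8}\big\|\mathcal F(a_j)-\mathcal F(a_0)-d\mathcal F(a_0)(a_j-a_0)\big\|.\tag{18}$$

For $k\le m$, the $\zeta^k$ coefficient of the Taylor remainder on the right is a polynomial in $j$ of degree at most $k$ that is divisible by $j^2$. So $\ell$ annihilates it. Hence $\ell$ applied to the remainder is $O(\zeta^{m+1})$. The Schwarz lemma gives (18), with the factor $2^{m+1}8^{-m-1}\le4^{-m}$.

In the same way, $(\Delta^ka)_0=O(\zeta^k)$, so at $\zeta=1$

$$\|(\Delta^ka)_0\|\le4^{-k}\sup_{j,\zeta}\|a_j\|\qquad(k\le m).\tag{19}$$

**Step 3: the action integral.** Regard $\mathcal H$ and $P=\langle F(x-\alpha,v)\rangle$ as functions of $(v,\alpha,\varepsilon)$. Put $g=|D|v+p(v)$, $\mathcal M=\frac12\langle v^2\rangle$, and

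$$\mathcal L=\tfrac12\langle vg\rangle-\mathcal H=\big\langle-\tfrac16v^3+\varepsilon(\tfrac12vf-F)(x-\alpha,v)\big\rangle .$$

Real solutions satisfy $v_t=\partial(g-\beta v)$ and $\dot{\mathcal M}=\varepsilon\langle F_x\rangle=-\partial_\alpha\mathcal H$. The latter identity follows by integration by parts for smooth solutions, and in general by density.

Let $d$ denote the differential with respect to the real initial point and $\varepsilon$. Both $v$ and $dv$ lie in $C_tH^{1/2}\cap C^1_tH^{-3/2}$, which justifies the computations

$$\frac{\partial}{\partial t}\,\tfrac12\langle v\,\partial^{-1}dv\rangle=\tfrac12d\langle vg\rangle-\langle g\,dv\rangle-\mathcal M\,d\beta,\qquad \frac{\partial}{\partial t}(\mathcal M\,d\alpha)=\mathcal M\,d\beta-\partial_\alpha\mathcal H\,d\alpha .$$

The right sides add up to $d\mathcal L+P\,d\varepsilon$.

Since $\Phi$ is symplectic, the Poincaré lemma gives a real-analytic function $\chi$ on $\mathfrak h^s$ with

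$$\tfrac12\langle v\,\partial^{-1}dv\rangle=\sum\operatorname{Im}(\bar\xi_n\,d\xi_n)+d\chi.$$

Define

$$\Theta=\sum\operatorname{Im}(\bar\xi_n\,d\xi_n)+\mathcal M\,d\alpha,\qquad \mathcal A=\int_0^T\mathcal L\circ\varphi^t_\varepsilon\,dt-\chi\circ\Psi+\chi,\qquad W=\int_0^TP\circ\varphi_\varepsilon^t\,dt.$$

Integrating over $[0,T]$ gives an identity of one-forms in the real variables $(z,\varepsilon)$:

$$\Psi^*\Theta-\Theta=d\mathcal A+W\,d\varepsilon.\tag{20}$$

We choose $r$ at the outset so small that $\Theta,\mathcal L,P,\chi$ have bounded holomorphic extensions to $\mathcal D_r$. Then $\mathcal A$ and $W$ are holomorphic and $O(T)$ on $\mathcal U$. Each point of $\mathcal V$ is the centre of a ball of radius $\rho/C$ in $\mathcal U$. So on $\mathcal V$,

$$\|d_z\mathcal A\|\le CT/\rho,\qquad\|d_z\Psi\|\le C/\rho.\tag{21}$$

For $\varepsilon=0$ we have $\Psi=R^T$, and (20) holds on the whole real phase space, since every invariant torus is compact. As $\mathcal M$ and $\alpha$ are then conserved, (20) reads

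$$d_z\mathcal A=T\sum\gamma_n\,d\nu_n=T\,d\Big(\sum\gamma_n\nu_n+G\Big).$$

So there is a constant $\kappa$ such that

$$\mathcal A|_{\varepsilon=0}=T\Big(\sum\gamma_n\nu_n+G+\kappa\Big).\tag{22}$$

**Step 4: the invariant.** From now on $\zeta=1$. Put $\Sigma_j=\sum_{i<j}\mathcal A(z_i)$ and define

$$J(z)=\frac1T\Big(\ell[\Sigma_j]-\Theta_z\big(\ell[z_j]\big)\Big)-\kappa .$$

Replacing $z$ by $\Psi z$ replaces $z_j$ by $\Psi(z_j)$, and $\Sigma_j$ by $\Sigma_j+\mathcal A(z_j)-\mathcal A(z)$. Applying (20) to the real vector $\ell[z_j]$, we get

$$T\big(J(\Psi z)-J(z)\big)=\Big(\ell[\mathcal A(z_j)]-d_z\mathcal A\;\ell[z_j]\Big)-\Theta_{\Psi z}\Big(\ell[\Psi(z_j)]-d_z\Psi\;\ell[z_j]\Big).$$

Now (18) and (21) give (17).

To prove (16), first let $\varepsilon=0$. Then $\Sigma_j=j\mathcal A(z)$ by (22). Apply (18) to $a_j=\zeta j$ and $\mathcal F(a)=R^{aT}z$. Since $mT\rho\le c_0$, this gives

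$$\Theta_z(\ell[z_j])=T\sum\gamma_n\nu_n+O(4^{-m}).$$

Hence $J=G+O(4^{-m})$ at $\varepsilon=0$.

Next, summing (20) along the orbit gives

$$\Theta_{z_j}(\partial_\varepsilon z_j)=\partial_\varepsilon\Sigma_j+\sum_{i<j}W(z_i).$$

Therefore

$$T\,\partial_\varepsilon J=\Big(\ell[\Theta_{z_j}(\partial_\varepsilon z_j)]-\Theta_z\big(\ell[\partial_\varepsilon z_j]\big)\Big)-\sum_{k=1}^m\frac{(-1)^{k-1}}k\big(\Delta^{k-1}W(z_j)\big)_{j=0}.$$

The first term is $O(4^{-m}\rho^{-2})$, by (18) applied to $\mathcal F(z,z')=\Theta_z(z')$ at the point $(z,0)$. The second is $O(T)$ by (19). Integrating from $0$ to $\varepsilon$, with $|\varepsilon|\le\rho^2$, proves (16). ∎

## 4. Proof of the theorems

**Proposition 8.** Let $\mathcal K$ and $r$ be as in Section 3. There are $c,C>0$, depending only on $f$ and $\mathcal K$, with the following property. Assume (3). Let $u$ be a solution of class $Y$, locally in time, on $[0,t_1]$, where $t_1\le\exp(c/(N\sigma))$. Suppose that $\operatorname{dist}(\Phi(u(t)),\mathcal K)<r/4$ throughout. Then (4) holds on $[0,t_1]$.

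*Proof.* The distance to $\mathcal K$ depends only on the actions, and these are the same for $u$ and $v$. So the corresponding orbit $z(t)$ of (5) stays in $\mathcal D_{r/4}$. A superscript $0$ denotes initial values.

By Dirichlet's theorem, there are an integer $1\le q\le\sigma^{-N}$ and $I_1^*,\dots,I_N^*\in q^{-1}\mathbb Z$ such that

$$|I_n^0-I_n^*|\le\delta:=\sigma/q\qquad(n\le N).$$

Put $I_n^*=0$ for $n>N$. Since $\delta\ge\sigma^{N+1}$, (3) gives

$$|\varepsilon|\le\delta^2,\qquad\sum_{n>N}(2n-1)I_n^0\le\sum_{n>N}n^2\gamma^0_n\le\delta,\qquad G(z(0))\le2N\delta^2 .$$

**Control of all actions by $G$.** Put $C_1=2+5C_0$. We claim that there is $C_2\ge1$ such that, at any point of the orbit,

$$G\le C_1N\delta^2\quad\Longrightarrow\quad\Lambda\le C_2N\delta\quad\text{and}\quad\sum n^2|\gamma_n-\gamma_n^0|\le C_2N^3\delta.\tag{23}$$

The hypothesis gives $\|I-I^0\|_{\ell^2}\lesssim\sqrt N\delta$. Conservation of $\mathcal H$ gives $|H_{BO}-H_{BO}^0|\lesssim|\varepsilon|$. By (2),

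$$\sum_{n>N}(2n-1)I_n\le\delta+\sum_{n\le N}(2n-1)|I_n-I_n^0|+\big|\|I\|_{\ell^2}^2-\|I^0\|_{\ell^2}^2\big|+C|\varepsilon|\lesssim N^2\delta .$$

Hence $\Lambda\le\sqrt{NG}+\sum_{n>N}I_n\lesssim N\delta$. For the second conclusion of (23), use $\gamma_n=I_n-I_{n+1}$ when $n\le N$. For the tail, use

$$\sum_{n>N}n^2\gamma_n=N^2I_{N+1}+\sum_{n>N}(2n-1)I_n.$$

**Choice of parameters.** Take $\rho=2C_2N\delta$ and $m=\lfloor c_0/(T\rho)\rfloor-1$. Then $T\rho=4\pi C_2N\sigma$. For small $c$ we get $m\ge c_1/(N\sigma)$, where $c_1>0$ does not depend on $c$. By (3),

$$\sigma\log(1/\sigma)\le3\sigma^{2/3}\le3c^{2/3}N^{-2}.$$

After decreasing $c$, it follows that

$$2^{-m}\le\sigma^{3N+3}\le\delta^3,\qquad t_1\le2^m.$$

By (15), over any time interval of length at most $T$, the actions change by at most $CT|\varepsilon|\le2\pi C\sigma\delta\le\delta$ in the norm $\sum n^2|\cdot|$.

**Induction over periods.** We show that $G(z(kT))\le C_1N\delta^2$ whenever $kT\le t_1$. This holds for $k=0$. Assume that it holds up to $k-1$. By (23) and the bound over one period, $\Lambda\le C_2N\delta+\delta\le\rho$ at all the times $0,T,\dots,kT$. So these points lie in $\mathcal V$, and Proposition 7 gives

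$$G(z(kT))\le G(z(0))+2C_0(|\varepsilon|+4^{-m})+2^mC_0\,4^{-m}/\rho\le(2N+5C_0)\delta^2\le C_1N\delta^2.$$

This closes the induction. Since $\delta\le\sigma$, (23) and the bound over one period give (4). ∎

**Proof of Theorem 1.** Use case (C), with the compact set $\mathcal K=\{\xi:|\xi_n|^2\le\bar\gamma_n\text{ for all }n\}$. Whenever (4) holds,

$$\operatorname{dist}(\Phi(u(t)),\mathcal K)^2\le\sum n^2\max\big(\gamma_n(u(t))-\bar\gamma_n,0\big)\le\sigma^{N+1}+CN^3\sigma.$$

For small $c$, this is less than $(r/8)^2$. By Proposition 8 and continuity, the distance cannot reach $r/4$ before time $\exp(c/(N\sigma))$. The local existence time is uniform on $\mathcal D_r$. So the solution continues up to that time and satisfies (4). ∎

**Proof of Theorem 3.** Use case (G). The closed ball of radius $M$ in $H_0^{s'}$ is compact in $H^{2/3}_0$. Let $\mathcal K\subset\mathfrak h^{2/3}$ consist of all rotations of its image under $\Phi$. This set is compact and contains $\Phi(u(t))$ for $0\le t\le t_1$. Apply Proposition 8. ∎

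**Proof of Corollary 2.** For (a), take $\bar\gamma_n=M$ for $n\le N$, $\bar\gamma_n=0$ for $n>N$, and $\sigma=|\varepsilon|^{a/(N+1)}$.

For (b), put $\mathsf L=\log(1/|\varepsilon|)$, and take $\bar\gamma_n=Me^{-n^b}$, $N=\lceil\mathsf L^{1/b}\rceil$ and $\sigma=|\varepsilon|^{1/(2N+2)}$. For small $\varepsilon$,

$$\sum_{n>N}n^2\bar\gamma_n\le e^{-N^b/2}\le|\varepsilon|^{1/2}=\sigma^{N+1}.$$

Moreover, $\log(1/\sigma)=(\frac12+o(1))\mathsf L^{1-1/b}$, while $\log N=o(\mathsf L^{1-1/b})$. So (3) holds, $CN^3\sigma\le1/K_\varepsilon$, and $c/(N\sigma)\ge K_\varepsilon$. ∎
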